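\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\od}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotics for mKdV in the quarter plane]
{Asymptotics for the mKdV equation in the quarter plane:\\ A short proof without contour deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lenells' asymptotic theorems for the mKdV equation in the quarter plane, in both the similarity and the self-similar sector. All jumps of the Riemann-Hilbert problem are removed at once by an explicit matrix, and the remaining equation is solved by one Neumann series in the supremum norm. The proof needs less regularity than the original and gives a smaller error term in the similarity sector.
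\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Long-time asymptotics for integrable equations are usually obtained from a Riemann-Hilbert (RH) problem by the steepest descent method of Deift and Zhou \cite{DZ}. One approximates the jump by analytic functions, deforms the contour, inserts local models near the stationary points, and solves a singular integral equation for the error. Lenells \cite{L} carried out this program, with uniform error bounds, for the mKdV equation
\begin{equation}\label{mkdv}
u_t+6u^2u_x-u_{xxx}=0,\qquad x\ge0,\quad t\ge0.
\end{equation}
His two asymptotic theorems concern the similarity sector, where $x<Nt$ and $x^3/t\to\infty$, and the self-similar sector, where $0<x<Nt^{1/3}$.

Here we prove both theorems by a shorter argument. We write the solution of the RH problem as a product
$$M=EPG,$$
whose factors are found in three steps:
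\begin{enumerate}[1.]
\item Write down a non-analytic matrix $G$ which has exactly the prescribed jumps. Its failure to be analytic is described by one scalar function $w$.
\item Write down a matrix $P$ without jumps which cancels the main part of $w$.
\item Obtain $E$ from a Neumann series of absolutely convergent area integrals.
\end{enumerate}
Steps 1 and 3 are the same in the two sectors.

The RH problem for (\ref{mkdv}) comes from \cite{BFS, Lq}. The triangular factorizations and the scalar function $\delta$ used below are those of \cite{DZ}, and the parabolic cylinder model is due to Its \cite{I}. Non-analytic extensions of jump matrices were introduced by McLaughlin and Miller \cite{MM}. The work closest to ours in method is that of Dieng, McLaughlin, and Miller \cite{DM, DMM} on the nonlinear Schr\"odinger equation on the line, from which we take the Neumann series in Step 3. Their method was applied to mKdV on the line by Chen and Liu \cite{CL}, and to the mKdV hierarchy by Wang and Ma \cite{WM}. Real-variable methods for several stationary points were developed in \cite{V, Do}.

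\subsection{Main results}
Theorems \ref{th1} and \ref{th2} contain Theorems 4.1 and 7.1 of \cite{L}, respectively. This includes the existence and uniqueness assertions and the uniformity as $x/t\to0$. Both are deduced from a comparison result, Theorem \ref{compth}. The two abstract steepest descent theorems which serve as tools in \cite{L} are neither used nor reproved.

Besides textbook analysis, we quote three things: the Cauchy representation of the class $\dot E^2$, two classical formulas for Weber's function, and the solvability of the RH problem which defines the Painlev\'e function in Theorem \ref{th2}.

\subsection{Comparison with earlier proofs}
The proofs in \cite{L} rest on Fourier-analytic decompositions of the spectral functions, two contour deformations, and small-norm theory on a moving contour; part of this is carried out in \cite{Llow}. The $\dbar$ method of \cite{CL, WM} avoids the decompositions. However, it leaves a RH problem on two crosses, which needs an asymptotic analysis of its own before the $\dbar$ problem can be solved. Three observations remove these steps.
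\begin{enumerate}[$(i)$]
\item If one angular cut-off is used both in $G$ and in the local models, then no jump contour is left. Hence there is no singular integral operator to estimate or invert.
\item The local models are then defined in the whole plane, and they can be combined by multiplication, see (\ref{Pdef}). No disks or matching conditions are needed, and the interaction of the two stationary points is bounded by Schwarz's lemma. The constant conjugation in (\ref{Pdef}) is borrowed from the way factors are composed in the dressing method \cite{ZS}.
\item The jumps caused by the boundary need no separate treatment. They add one term to $w$, and this term is estimated by its absolute value.
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{rhsec} states the RH problem, and Section \ref{compsec} proves the comparison theorem. The parabolic cylinder model is constructed in Section \ref{modelsec}. Sections \ref{simsec} and \ref{selfsec} treat the two sectors. The appendix records what we need about Painlev\'e II.

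\section{The Riemann-Hilbert problem}\label{rhsec}
We write $k=k_1+ik_2$, $\dbar=\frac12(\partial_{k_1}+i\partial_{k_2})$, $g^*(k)=\overline{g(\bar k)}$, and
$$L(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix},\qquad
U(g)=\begin{pmatrix}1&g\\0&1\end{pmatrix},\qquad
\od{g}=\begin{pmatrix}0&g^*\\g&0\end{pmatrix}.$$
Note that $\dbar(g^*)=(\dbar g)^*$. The Pauli matrices are denoted by $\sigma_j$. Matrices carry the operator norm, so $|X^{-1}|=|X|$ if $\det X=1$. The norm of $L^p(\C)$ with respect to area measure $dA$ is written $\|\cdot\|_p$. Powers and logarithms are principal unless otherwise stated.

For $x,t>0$, let
$$k_0=\sqrt{\frac{x}{12t}},\qquad \tau=12tk_0^3,\qquad \Phi(k)=8i(k^3-3k_0^2k).$$
Then $t\Phi=8ik^3t-2ikx$, $\Phi^*=-\Phi$, and
\begin{equation}\label{rePhi}
\re\Phi=8k_2(3k_0^2-3k_1^2+k_2^2).
\end{equation}
Let $D_1=\{k_2<-\sqrt3|k_1|\}$, $D_4=\{k_2>\sqrt3|k_1|\}$, and $\Sigma=\R\cup\partial D_1\cup\partial D_4$. The $+$ side is the upper half-plane along $\R$, and it is $D_j$ along $\partial D_j$. Given spectral functions $r$ and $h$, the jump matrix is
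$$J=\begin{cases}
L(he^{t\Phi}),&k\in\partial D_1,\\
L(re^{t\Phi})\,U(-\bar re^{-t\Phi}),&k\in\R,\\
U(h^*e^{-t\Phi}),&k\in\partial D_4.
\end{cases}$$
We consider the $L^2$-RH problem
\begin{equation}\label{RH}
M\in I+\dot E^2(\C\setminus\Sigma),\qquad M_+=M_-J\quad\text{a.e. on }\Sigma,
\end{equation}
and the nontangential limit
\begin{equation}\label{ulim}
u(x,t)=-2i\lim_{k\to\infty}^{\angle}kM_{12}(k).
\end{equation}
Here $\dot E^2(\C\setminus\Sigma)$ is the Smirnoff class. It consists precisely of the Cauchy integrals of functions in $L^2(\Sigma)$, the density of $g$ being $g_+-g_-$, and it is stable under multiplication by bounded analytic functions; see \cite{LC}.

Our standing assumptions are the following.
\begin{enumerate}[(A1)]
\item $r\in C^2(\R)\cap L^1(\R)$, $r'$ is bounded, $r(-k)=\overline{r(k)}$, and $\sup_\R|r|<1$.
\item $h$ is bounded and Lipschitz on $\partial D_1$.
\end{enumerate}
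The letters $C,c$ denote positive constants which depend only on $r$, $h$, and the constant $N$ defining the sector.

\begin{remark}
The hypotheses of Theorems 4.1 and 7.1 of \cite{L} imply (A1) and (A2). They include the symmetry and the bound $\sup|r|<1$, as well as $r\in C^{11}$, $r=O(k^{-4})$, and $r'=O(k^{-2})$. They also require that $h$ be $C^5$ on a closed set containing $\partial D_1$, with $h=O(k^{-1})$ and $h'=O(k^{-2})$ on $\partial D_1$.
\end{remark}

\section{A comparison theorem}\label{compsec}
In this section we show that $u$ can be read off from any approximate solution of an explicit $\dbar$ equation. The construction depends on a parameter $\kappa$, which equals $k_0$ in the similarity sector and $0$ in the self-similar sector.

Let
\begin{equation}\label{deltadef}
\psi(s)=\ln\big(1-|r(\max(|s|,\kappa))|^2\big),\qquad
\delta(k)=\exp\bigg(\frac{i}{2\pi}\int_{|s|>\kappa}\frac{\psi(s)\,ds}{s-k}\bigg).
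\end{equation}
The function $\psi$ is real, even, and integrable, and it is bounded and Lipschitz uniformly in $\kappa$. Hence $\delta^*=\delta^{-1}$, $\delta(-\bar k)=\overline{\delta(k)}$, and $\delta\to1$ as $|k_2|\to\infty$. Since $\ln|\delta|$ is a Poisson integral, $|\delta|^{\pm1}\le C$. By Plemelj's theorem, $\delta$ has continuous boundary values on $\R\setminus\{\pm\kappa\}$, and $\delta_+/\delta_-=(1-|r|^2)^{-1}$ for $|k|>\kappa$.

Fix a smooth function $\eta$ with $0\le\eta\le1$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty]$. Put
$$\omega_0(k)=\eta(|k_2/k_1|),\qquad \omega(k)=\omega_0(k\mp\kappa)\quad\text{for }\pm k_1\ge0.$$
Then $\dbar\omega_0$ vanishes unless $\frac14\le|k_2/k_1|\le\frac12$, and $|\dbar\omega_0|\le C/|k|$. We extend the spectral functions so that they are constant in the vertical direction:
$$\rho(k)=\begin{cases}
\dfrac{r(k_1)}{1-|r(k_1)|^2},&k_2>0,\ |k_1|>\kappa,\\[2mm]
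-r(k_1),&k_2<0,\ |k_1|<\kappa,\\
0,&\text{otherwise},
\end{cases}
\qquad H(k)=h(k_1-i\sqrt3|k_1|).$$
Finally, define
\begin{equation}\label{Gdef}
f=\omega\rho+\one_{D_1}H,\qquad G=\delta^{\sigma_3}\big(I+\od{fe^{t\Phi}}\big).
\end{equation}
The function $f$ is bounded and locally Lipschitz on $\C\setminus\Sigma$. It vanishes outside $\Lambda\cup D_1$, where
$$\Lambda=\big\{0<2k_2\le|k_1|-\kappa\big\}\cup\big\{0<-2k_2\le\kappa-|k_1|\big\}.$$

\begin{lemma}\label{Glemma}
For each $x,t>0$, the matrix $G$ is bounded, has determinant $1$, and tends to $I$ along every ray from the origin not contained in $\Sigma$. It has continuous boundary values on $\Sigma\setminus\{0,\pm\kappa\}$, and $G_+=G_-J$. On $\C\setminus\Sigma$ we have $\dbar G=-\od{w}G$, where $w=w_1+w_2$ and
\begin{equation}\label{wsplit}
w_1=-\rho\,(\dbar\omega)\,\delta^{-2}e^{t\Phi},\qquad |w_2|\le C|e^{t\Phi}|\,\one_{\Lambda\cup D_1}.
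\end{equation}
\end{lemma}

\begin{proof}
The supports of $f$ and $f^*$ in $\C\setminus\Sigma$ are disjoint, so $I+\od{fe^{t\Phi}}$ is locally triangular. This gives $\det G=1$ and $\dbar G=-\od{w}G$ with $w=-(\dbar f)\delta^{-2}e^{t\Phi}$. The splitting (\ref{wsplit}) follows because $r'$ is bounded and $H$ is Lipschitz. By (\ref{rePhi}), on $\Lambda\cup D_1$ the function $\re\Phi$ is bounded above and tends to $-\infty$ as $|k_2|\to\infty$. This gives the boundedness of $G$ and its limits along rays.

Across $\partial D_1$ the function $f$ jumps by $h$, and across $\partial D_4$ the function $f^*$ jumps by $h^*$. Hence $G_+=G_-J$ there. For real $k$ with $0<|k|<\kappa$, we have $G_-^{-1}G_+=L(re^{t\Phi})U(-\bar re^{-t\Phi})=J$. For real $k$ with $|k|>\kappa$, multiplying out gives
\[
G_-^{-1}G_+=U\Big(\frac{-\bar re^{-t\Phi}}{1-|r|^2}\Big)(1-|r|^2)^{-\sigma_3}L\Big(\frac{re^{t\Phi}}{1-|r|^2}\Big)=J.\qedhere
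\]
\end{proof}

\begin{theorem}[Comparison]\label{compth}
Fix $x,t>0$. Let $P$ be a bounded, locally Lipschitz matrix function on $\C\setminus\{\pm\kappa\}$ such that $\det P=1$ and $P=I+P_1/k+O(k^{-2})$ as $k\to\infty$. Suppose that the residual
$$R=\big(P\od{w}-\dbar P\big)P^{-1}$$
satisfies
\begin{equation}\label{small}
\ell^{-1}\|R\|_1+\ell^{1/3}\|R\|_3\le\tfrac14\qquad\text{for some }\ell>0.
\end{equation}
Then (\ref{RH}) has a unique solution, the limit (\ref{ulim}) exists, and
$$|u(x,t)+2i(P_1)_{12}|\le30\|R\|_1.$$
\end{theorem}

\begin{proof}
For a bounded matrix function $X$, let
$$(\mathcal KX)(k)=\frac1\pi\iint_\C\frac{X(s)R(s)}{k-s}\,dA(s).$$
Splitting the integral at $|k-s|=\ell$ and using H\"older's inequality, we find
$$|\mathcal KX|\le\big(\ell^{-1}\|R\|_1+2\ell^{1/3}\|R\|_3\big)\sup|X|\le\tfrac12\sup|X|.$$
Moreover, $\mathcal KX$ is continuous and vanishes at infinity. Indeed, $XR\in L^1\cap L^3$, and $1/k$ is the sum of an $L^{3/2}$ function and a continuous function vanishing at infinity. Thus $E=\sum_{n\ge0}\mathcal K^nI$ is continuous, $|E|\le2$, $E\to I$ at infinity, and $E=I+\mathcal KE$. In particular, $\dbar E=ER$ in the sense of distributions.

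Let $M=EPG$. On $\C\setminus\Sigma$ we have
$$\dbar M=E\big(RP+\dbar P-P\od{w}\big)G=0,$$
so $M$ is analytic there by Weyl's lemma. By Lemma \ref{Glemma}, $M$ is bounded, satisfies $M_+=M_-J$, and tends to $I$ along almost every ray. Apply Cauchy's formula in the six sectors of $\{|s|<n\}\setminus\Sigma$ and let $n\to\infty$. The integrals over the arcs tend to zero by bounded convergence, so
$$M(k)=I+\frac1{2\pi i}\int_\Sigma\frac{M_-(s)(J(s)-I)}{s-k}\,ds.$$
The density lies in $L^1(\Sigma)\cap L^\infty(\Sigma)$, because $r\in L^1$ and $|e^{t\Phi}|=e^{-2x|k_2|}$ on $\partial D_1$. Hence $M$ solves (\ref{RH}), and the limit (\ref{ulim}) exists by dominated convergence.

The function $\det M$ is bounded and has no jump, so it equals $1$. If $\tilde M$ is another solution, then $\tilde MM^{-1}-I=(\tilde M-M)M^{-1}$ belongs to $\dot E^2$ and has no jump. It therefore vanishes, which proves uniqueness.

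To estimate $u$, consider the disk with center $ne^{i\pi/4}$ and radius $n/10$. For large $n$ we have $G=\delta^{\sigma_3}$ on this disk, and so
$$\delta\,kM_{12}-kP_{12}=\big(k(E-I)P\big)_{12}.$$
As $n\to\infty$, the left-hand side tends uniformly to $\frac i2u-(P_1)_{12}$, and $P$ tends uniformly to $I$. For every $s$, the mean of $|k-s|^{-1}$ over the disk is at most $20/n$. Since $E-I=\mathcal KE$ and $|E|\le2$, the mean of $|k||E-I|$ is at most $\frac{11n}{10}\cdot\frac2\pi\cdot\frac{20}n\|R\|_1\le15\|R\|_1$. The estimate follows.
\end{proof}

In both sectors we will need the behavior of $\delta$ near $\kappa$. For $k\notin\R$ and for $k=\kappa$, let
$$\nu=-\frac{\psi(\kappa)}{2\pi},\qquad
\chi(k)=\frac i{2\pi}\lim_{n\to\infty}\int_{-n}^n\frac{\psi(s)-\psi(\kappa)}{s-k}\,ds.$$
Integrating the constant $\psi(\kappa)$ explicitly in (\ref{deltadef}) gives
\begin{equation}\label{deltarep}
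\delta(k)=\begin{cases}
(k_0-k)^{i\nu}(k_0+k)^{-i\nu}e^{\chi(k)},&\kappa=k_0,\\
e^{\pi\nu+\chi(k)},&\kappa=0,\ k_2>0.
\end{cases}
\end{equation}
Let $d=|k-\kappa|$ and suppose $|k_2|\ge\frac14|k_1-\kappa|$. Then $|s-k|\ge c(|s-\kappa|+d)$ for real $s$, so
\begin{equation}\label{chiest}
|\chi(k)-\chi(\kappa)|\le Cd\int_\R\frac{|\psi(\kappa+s)-\psi(\kappa)|}{|s|(|s|+d)}\,ds.
\end{equation}

\section{A model problem}\label{modelsec}
The next lemma is a version without jumps of the parabolic cylinder model of \cite{I, DZ}. Its proof uses two properties of Weber's entire function $\D_n$, see \cite[\S16.5, \S16.511]{WW}:
\begin{align}\label{weber1}
&\D_n(\xi)=\xi^ne^{-\xi^2/4}\big(1+O(\xi^{-2})\big),\qquad\xi\to\infty,\quad|\arg\xi|<\tfrac{3\pi}4,\\ \label{weber2}
&\D_n(\xi)-e^{i\pi n}\D_n(-\xi)=\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{i\pi(n+1)/2}\D_{-n-1}(-i\xi).
\end{align}
The expansion (\ref{weber1}) is uniform on closed subsectors and for $n$ in compact sets.

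For $|q|<1$, let
$$\nu=-\frac1{2\pi}\ln(1-|q|^2),\qquad
\gamma=\frac{e^{\pi\nu/2-i\pi/4}}{\sqrt{2\pi}}\,\Gamma(1-i\nu)\,q,\qquad
A=\begin{pmatrix}0&\bar\gamma\\ \gamma&0\end{pmatrix}.$$
Since $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$ and $|q|^2=2e^{-\pi\nu}\sinh\pi\nu$, we have $|\gamma|^2=\nu$. Let $\rho_0(z)$ equal $-q$ in the first quadrant, $q/(1-|q|^2)$ in the third quadrant, and $0$ elsewhere. Put
$$w_0(z)=-\rho_0(z)\,\dbar\omega_0(z)\,z^{-2i\nu}e^{iz^2/2}.$$

\begin{lemma}\label{modellemma}
There is a smooth matrix function $\Psi$ on $\C\setminus\{0\}$ such that $\dbar\Psi=\Psi\od{w_0}$, $\det\Psi=1$, and
$$\Psi(z)=O(1)\quad\text{for }|z|\le1,\qquad\Psi(z)=I+\frac Az+O(z^{-2})\quad\text{for }|z|\ge1.$$
The bounds are uniform for $q$ in compact subsets of the unit disk.
\end{lemma}

\begin{proof}
For a column vector $F$, write $F^\dagger(z)=\sigma_1\overline{F(\bar z)}$. With $\xi=e^{i\pi/4}z$, define the entire functions
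$$F_1(z)=e^{\pi\nu/4}\begin{pmatrix}\D_{i\nu}(\xi)\\ \gamma e^{i\pi/4}\D_{i\nu-1}(\xi)\end{pmatrix},\qquad
F_2(z)=e^{-\pi\nu}\sigma_3F_1(-z).$$
Apply (\ref{weber2}) with $n=i\nu$ and $n=i\nu-1$, and use $i/\Gamma(-i\nu)=\gamma\bar\gamma/\Gamma(1-i\nu)$. This gives
$$F_1-F_2=\frac{\sqrt{2\pi}\,e^{-\pi\nu/4+i\pi/4}\gamma}{\Gamma(1-i\nu)}
\begin{pmatrix}\bar\gamma e^{-i\pi/4}\D_{-i\nu-1}(-i\xi)\\ \D_{-i\nu}(-i\xi)\end{pmatrix}=qF_1^\dagger.$$
Applying $\dagger$, we obtain $F_1^\dagger-F_2^\dagger=\bar qF_1$. Eliminating $F_1^\dagger$ then yields
\begin{equation}\label{stokes}
F_1-F_2=qF_1^\dagger,\qquad e^{2\pi\nu}F_2-F_1=-\frac q{1-|q|^2}F_2^\dagger.
\end{equation}

Let $\Psi$ have the columns $v$ and $v^\dagger$, where
$$v(z)=z^{-i\nu}e^{iz^2/4}\times\begin{cases}
F_2,&\frac\pi2\le\arg z\le\pi,\\
\omega_0F_1+(1-\omega_0)F_2,&0\le\arg z\le\frac\pi2,\\
F_1,&-\frac\pi2\le\arg z\le0,\\
\omega_0e^{2\pi\nu}F_2+(1-\omega_0)F_1,&-\pi<\arg z\le-\frac\pi2.
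\end{cases}$$
The factor $e^{2\pi\nu}$ compensates for the jump of $z^{-i\nu}$ across the negative axis. Hence $v$ is smooth for $z\ne0$, and it is bounded near $0$. We have $v^\dagger=z^{i\nu}e^{-iz^2/4}F_1^\dagger$ in the first quadrant and $v^\dagger=z^{i\nu}e^{-iz^2/4}F_2^\dagger$ in the third. So (\ref{stokes}) says that $\dbar v=w_0v^\dagger$, and therefore $\dbar\Psi=\Psi\od{w_0}$.

By (\ref{weber1}),
$$z^{-i\nu}e^{iz^2/4}F_j(z)=\begin{pmatrix}1\\ \gamma/z\end{pmatrix}+O(z^{-2}),$$
where $\arg z$ is taken in $(-\pi,\frac\pi2)$ for $j=1$ and in $(0,\frac{3\pi}2)$ for $j=2$. In the definition of $v$, each $F_j$ occurs only in a closed subsector of this range. In the third quadrant, the factor $e^{2\pi\nu}$ converts $z^{-i\nu}$ to the branch required for $F_2$. This proves the expansion of $\Psi$. Finally, $\det\Psi$ is analytic because $\od{w_0}$ is traceless. It is bounded and tends to $1$, so it equals $1$.
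\end{proof}

\section{Asymptotics in the similarity sector}\label{simsec}
In this section $\kappa=k_0$. Thus $\psi(s)=\ln(1-|r(s)|^2)$ for $|s|>k_0$, while $\psi(s)=\ln(1-|r(k_0)|^2)=-2\pi\nu$ for $|s|\le k_0$.

\begin{theorem}[Asymptotics in the similarity sector]\label{th1}
Assume (A1) and (A2), and let $N>0$. There is a $T>0$ such that, whenever $0<x<Nt$ and $\tau>T$, the problem (\ref{RH}) has a unique solution and the limit (\ref{ulim}) exists. Uniformly in this range,
\begin{equation}\label{uasym}
u(x,t)=-\frac1{\sqrt{tk_0}}\bigg[\sqrt{\frac\nu3}\cos\big(16tk_0^3-\nu\ln(192tk_0^3)+\phi\big)+O\Big(\frac{\ln\tau}{\sqrt\tau}\Big)\bigg],
\end{equation}
where
$$\phi=\frac\pi4+\arg\Gamma(i\nu)-\arg r(k_0)+\vartheta,\qquad
\vartheta=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\psi(s)\,ds}{s-k_0}.$$
\end{theorem}

\begin{remark}
The error in the bracket is $O(\tau^{-\alpha/2})$ for every $\alpha<1$, which is the bound in \cite[Theorem 4.1]{L}. If $r(k_0)=0$, the leading term is understood to be zero.
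\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume $\tau\ge2$. Note that $k_0\le C$ and $2\chi(k_0)=i\vartheta$.

\step{Step 1: Define $P$.}
Let
$$\lambda=\sqrt{48tk_0}=\frac{2\sqrt\tau}{k_0},\qquad z=\lambda(k_0-k),\qquad
\varphi=\nu\ln(16\tau)-16tk_0^3-\vartheta.$$
Let $\Psi$ be the function of Lemma \ref{modellemma} with $q=r(k_0)e^{i\varphi}$. We place one copy of it at each stationary point:
$$\Psi_R(k)=\Psi(z),\qquad\Psi_L(k)=\overline{\Psi_R(-\bar k)}.$$
Then $\dbar\Psi_R=\Psi_R\od{w_R}$ and $\dbar\Psi_L=\Psi_L\od{w_L}$, where $w_R(k)=-\lambda w_0(z)$ and $w_L(k)=-\overline{w_R(-\bar k)}$. Define
\begin{equation}\label{Pdef}
P=B\Psi_RB^{-1}\Psi_L,\qquad B=\Psi_L(k_0).
\end{equation}
The matrix $P$ is smooth away from $\pm k_0$, $\det P=1$, and $|P|\le C$. By the product rule, its residual is
\begin{equation}\label{Rformula}
R=P\od{w-w_R-w_L}P^{-1}+B\Psi_R\big[B^{-1}\Psi_L,\od{w_R}\big]P^{-1}.
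\end{equation}

\step{Step 2: Compare $w_1$ with the models.}
Let $d=|k-k_0|$. Both $w_R$ and $w_1\one_{k_1>0}$ vanish outside the double cone
$$K=\Big\{\frac14\le\frac{k_2}{k_1-k_0}\le\frac12\Big\}.$$
On $K$ we have $\re z\,\im z\ge c|z|^2$, and
$$w_R=-(\dbar\omega_0)(k-k_0)\,\hat\rho\,e^{\hat\Theta},\qquad
w_1=-(\dbar\omega_0)(k-k_0)\,\rho\,e^{\Theta}\quad(k_1>0).$$
Here $\hat\rho=e^{-i\varphi}\rho_0(z)$ is obtained from $\rho$ by replacing $r(k_1)$ with $r(k_0)$, and
$$\hat\Theta=i\varphi-2i\nu\ln z+\frac{iz^2}2,\qquad\Theta=t\Phi-2\ln\delta.$$
Equation (\ref{rePhi}) implies
\begin{equation}\label{lens}
\re\Phi\le-16|k_2|\,|k_1^2-k_0^2|,\qquad k\in\Lambda.
\end{equation}
Hence $|e^{\hat\Theta}|\le Ce^{-c|z|^2}$ on $K$, and $|e^\Theta|\le Ce^{-c|z|^2}$ on $K\cap\{k_1>0\}\subset\Lambda$. We claim that
\begin{equation}\label{w1est}
|w_1\one_{k_1>0}-w_R|\le\frac C{k_0}\big(\ln\tau+|\ln|z||\big)e^{-c|z|^2},\qquad k\in\C.
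\end{equation}

For $d>k_0/2$, each of the two terms satisfies this bound, since $|\dbar\omega_0(k-k_0)|\le C/d$. Suppose that $k\in K$ and $d\le k_0/2$. By (\ref{deltarep}), the identity $t\Phi=-16itk_0^3+iz^2/2+8it(k-k_0)^3$, and the choice of $\varphi$,
$$\Theta-\hat\Theta=8it(k-k_0)^3+2i\nu\ln\frac{k_0+k}{2k_0}-2\big(\chi(k)-\chi(k_0)\big).$$
The first term has modulus $|z|^2d/(6k_0)$, and the second is $O(d/k_0)$. The third is $O(d(1+|\ln d|))$ by (\ref{chiest}), because $|\psi(k_0+s)-\psi(k_0)|\le C\min(|s|,1)$. Also $|\rho-\hat\rho|\le Cd$. Since $d=k_0|z|/(2\sqrt\tau)$ and $k_0(1+|\ln k_0|)\le C$, we conclude that
$$|\rho-\hat\rho|+|\Theta-\hat\Theta|\le\frac{Cd}{k_0}\big(|z|^2+\ln\tau+|\ln|z||\big).$$
Now (\ref{w1est}) follows, with a smaller $c$, from $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$.

The symmetries of $r$, $\delta$, $\omega$, and $\Phi$ give $w_1(k)=-\overline{w_1(-\bar k)}$. Thus $w_1\one_{k_1<0}-w_L$ satisfies the mirror image of (\ref{w1est}).

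\step{Step 3: Estimate the residual.}
The function $w_L$ and its conjugate $w_L^*$ vanish in the disk $d<k_0/4$. So $B^{-1}\Psi_L-I$ is analytic in this disk, vanishes at its center, and is uniformly bounded in $\C$. By Schwarz's lemma, $|B^{-1}\Psi_L-I|\le Cd/k_0$ for all $k$. Since $|\od{w_R}|\le Cd^{-1}e^{-c|z|^2}$, the commutator in (\ref{Rformula}) is bounded by $Ck_0^{-1}e^{-c|z|^2}$, and hence by the right-hand side of (\ref{w1est}).

It remains to consider $w_2$. On $\Lambda\cup D_1$ we have $|e^{t\Phi}|\le1$. On $D_1$, (\ref{rePhi}) gives $|e^{t\Phi}|\le e^{-2x|k_2|}$, whose integral is $Cx^{-2}=Ck_0^2\tau^{-2}$. On $\Lambda$ we use (\ref{lens}), integrate in $k_2$, and put $k_1=k_0s$:
$$\iint_\Lambda|e^{t\Phi}|\,dA\le k_0^2\int_\R\min\Big(\big||s|-1\big|,\frac1{\tau|s^2-1|}\Big)ds\le Ck_0^2\,\frac{\ln\tau}\tau.$$
By (\ref{wsplit}), it follows that $\|w_2\|_p^p\le Ck_0^2\tau^{-1}\ln\tau$ for $p=1,3$. We integrate (\ref{w1est}) using $dA(k)=k_0^2\,dA(z)/(4\tau)$ and collect the terms in (\ref{Rformula}). The result is
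\begin{equation}\label{Rest}
\|k_0R\|_p^p\le Ck_0^2\,\frac{(\ln\tau)^p}\tau,\qquad p=1,3.
\end{equation}

\step{Step 4: Apply Theorem \ref{compth}.}
By (\ref{Rest}), the left-hand side of (\ref{small}) with $\ell=k_0$ is $O(\tau^{-1/3}\ln\tau)$. So Theorem \ref{compth} applies for all large $\tau$, with $\|R\|_1\le Ck_0\tau^{-1}\ln\tau$. Lemma \ref{modellemma} gives
$$P_1=\frac{\bar A-BAB^{-1}}\lambda,\qquad B=\overline{\Psi(4\sqrt\tau)}=I+O(\tau^{-1/2}).$$
Therefore $(P_1)_{12}=2i\lambda^{-1}\im\gamma+O(k_0/\tau)$. Since $k_0/\sqrt\tau=1/\sqrt{12tk_0}$, we obtain
$$u=\frac{4\im\gamma}\lambda+O\Big(\frac{k_0\ln\tau}\tau\Big)
=\frac1{\sqrt{tk_0}}\bigg[\frac{\im\gamma}{\sqrt3}+O\Big(\frac{\ln\tau}{\sqrt\tau}\Big)\bigg].$$
Finally, $|\gamma|=\sqrt\nu$ and $\Gamma(1-i\nu)=-i\nu\overline{\Gamma(i\nu)}$, so
$$\im\gamma=-\sqrt\nu\cos\Big(\frac\pi4+\arg\Gamma(i\nu)-\arg r(k_0)-\varphi\Big).$$
Inserting the value of $\varphi$ and using $16\tau=192tk_0^3$ gives (\ref{uasym}).
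\end{proof}

\section{Asymptotics in the self-similar sector}\label{selfsec}
In this section $\kappa=0$. Note that $r(0)$ is real by (A1). The Painlev\'e II function $u^P(y;s,0,-s)$ and the matrix $m^P(y,z)$ are defined in Appendix \ref{app}.

\begin{theorem}[Asymptotics in the self-similar sector]\label{th2}
Assume (A1) and (A2), let $N>0$, and let $s=ir(0)$. There is a $T>0$ such that, whenever $0<x<Nt^{1/3}$ and $t>T$, the problem (\ref{RH}) has a unique solution and the limit (\ref{ulim}) exists. Uniformly in this range,
\begin{equation}\label{uasym2}
u(x,t)=\frac{u^P\big(\frac{-x}{(3t)^{1/3}};s,0,-s\big)}{(3t)^{1/3}}+O\big(t^{-2/3}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $y=-x/(3t)^{1/3}$ and $z=(3t)^{1/3}k$. Then $y$ stays in a compact set, and $t\Phi=2i(yz+\frac43z^3)$.

\step{Step 1: Define $P$.}
Let $S=\{0<\sqrt3k_2<|k_1|\}$, and put
$$g=r(0)(1-\omega)\one_S,\qquad
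P=e^{\frac{i\pi}4\sigma_3}m^P(y,z)e^{-\frac{i\pi}4\sigma_3}\big(I+\od{ge^{t\Phi}}\big).$$
The conjugation turns $L(a)$ into $L(-ia)$ and $U(a)$ into $U(ia)$. By (\ref{Pjump}), the conjugate of $m^P$ is thus multiplied on the right by $L(r(0)e^{t\Phi})$ when $k$ leaves $S$ through a nonreal boundary ray. It is multiplied by $U(r(0)e^{-t\Phi})$ when $k$ leaves the mirror image of $S$ in the same way. Now $g=r(0)$ just inside these rays of $S$, and $g=0$ near $\R\setminus\{0\}$. Hence $P$ is continuous, and smooth for $k\ne0$.

On the support of $g$ we have $\im k^3\ge c|k|^3$, so $|e^{t\Phi}|\le Ce^{-c|z|^3}$ there. It follows that $|P|\le C$, $\det P=1$, and
$$(P_1)_{12}=\frac{i\,u^P(y;s,0,-s)}{2(3t)^{1/3}}.$$
Moreover, $\dbar P=P\od{w^P}$ with $w^P=-r(0)(\dbar\omega)e^{t\Phi}\one_S$. Thus $R=P\od{w-w^P}P^{-1}$.

\step{Step 2: Estimate the residual.}
Since $\psi$ is even and $C^2$, we have $\chi(0)=0$ and $|\psi(a)-\psi(0)|\le C\min(a^2,1)$ for $a\in\R$. So (\ref{chiest}) gives $|\chi(k)|\le C|k|$ on the support of $\dbar\omega$. By (\ref{deltarep}), $\delta^{-2}=(1-r(0)^2)e^{-2\chi}$ for $k_2>0$. As $\delta^{-2}$ is bounded, it follows that
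$$|\rho\,\delta^{-2}-r(0)|\le C|k|\qquad\text{on }S\cap\operatorname{supp}\dbar\omega.$$
Together with $|\dbar\omega|\le C/|k|$ and (\ref{wsplit}), this yields $|w-w^P|\le C|e^{t\Phi}|\one_{\Lambda\cup D_1}$.

We have $t\re\Phi=-8t\im k^3+2xk_2$, and $\im k^3>0$ on $\Lambda\cup D_1$. On $D_1$ the term $2xk_2$ is negative. On $\Lambda$ it is at most $2Nt^{1/3}k_2\le C+tk_2^3\le C+t\im k^3$. Hence $|e^{t\Phi}|\le Ce^{-t\im k^3}$ on $\Lambda\cup D_1$. In polar coordinates we find, for $p=1,3$,
$$\|R\|_p^p\le C\iint_{\im k^3>0}e^{-t\im k^3}dA\le Ct^{-2/3}\int_0^{\pi/3}\frac{d\theta}{(\sin3\theta)^{2/3}}\le Ct^{-2/3}.$$

\step{Step 3: Apply Theorem \ref{compth}.}
Condition (\ref{small}) holds with $\ell=1$ for all large $t$. Theorem \ref{compth} gives existence, uniqueness, and $u=-2i(P_1)_{12}+O(t^{-2/3})$, which is (\ref{uasym2}).
\end{proof}

\section{Concluding remarks}
Theorems \ref{th1} and \ref{th2}, like their counterparts in \cite{L}, are statements about the RH problem (\ref{RH}). In Remark 4.2 and Corollary 7.2 of \cite{L} they are combined with the existence theorem of \cite{Lq} to describe classical solutions of (\ref{mkdv}) with given initial and boundary values. Those deductions apply unchanged.

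The proof also shows why $h$ is absent from the leading terms: it enters only through $w_2$, which is part of the residual in both sectors. The second derivative of $r$ was used only at the origin, in Step 2 of the proof of Theorem \ref{th2}.

\appendix
\section{The RH problem for Painlev\'e II}\label{app}
Let $s\in i\R$ with $|s|<1$, let $y\in\R$, and put $(s_1,\dots,s_6)=(s,0,-s,-s,0,s)$. Orient the rays $\Gamma_n=\{\arg z=(2n-1)\pi/6\}$, $n=1,\dots,6$, away from the origin. We seek a bounded matrix $m^P(y,\cdot)$, analytic off these rays and tending to $I$ at infinity, such that on $\Gamma_n$
\begin{equation}\label{Pjump}
m^P_+=m^P_-\times\begin{cases}
L\big(s_ne^{2i(yz+\frac43z^3)}\big),&n\text{ odd},\\
U\big(s_ne^{-2i(yz+\frac43z^3)}\big),&n\text{ even}.
\end{cases}
\end{equation}
This problem has a unique solution for every real $y$. The solution has determinant $1$, its restriction to each sector extends to an entire function of $z$, and it is bounded uniformly for $z\in\C$ and $y$ in compact sets. Moreover,
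$$m^P(y,z)=I+\frac{m_1^P(y)}z+O(z^{-2}),\qquad z\to\infty.$$
By definition, $u^P(y;s,0,-s)=2(m_1^P(y))_{12}$ is the solution of $u_{yy}=yu+2u^3$ with Stokes data $(s,0,-s)$. These facts hold away from the poles of $u^P$ by \cite[Chapters 3 and 4]{FIKN}, and for the above values of $s$ there are no real poles \cite{HM}.

\begin{thebibliography}{99}
\small

\bibitem{BFS}
A. Boutet de Monvel, A. S. Fokas, and D. Shepelsky, The mKdV equation on the half-line, {\it J. Inst. Math. Jussieu} {\bf 3} (2004), 139--164.

\bibitem{CL}
G. Chen and J. Liu, Long-time asymptotics of the modified KdV equation in weighted Sobolev spaces, arXiv:1903.03855.

\bibitem{DZ}
P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, {\it Ann. of Math.} {\bf 137} (1993), 295--368.

\bibitem{DM}
M. Dieng and K. D. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via $\dbar$ methods, arXiv:0805.2807.

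\bibitem{DMM}
M. Dieng, K. D. T.-R. McLaughlin, and P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\dbar$ steepest descent method, in {\it Nonlinear dispersive partial differential equations and inverse scattering}, Fields Inst. Commun. 83, Springer, 2019; arXiv:1809.01222.

\bibitem{Do}
Y. Do, A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems, arXiv:0910.2533.

\bibitem{FIKN}
A. S. Fokas, A. R. Its, A. A. Kapaev, and V. Y. Novokshenov, {\it Painlev\'e transcendents. The Riemann-Hilbert approach}, Math. Surveys Monogr. 128, Amer. Math. Soc., 2006.

\bibitem{HM}
S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg-de Vries equation, {\it Arch. Rational Mech. Anal.} {\bf 73} (1980), 31--51.

\bibitem{I}
A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, {\it Soviet Math. Dokl.} {\bf 24} (1981), 452--456.

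\bibitem{L}
J. Lenells, The nonlinear steepest descent method: Asymptotics for initial-boundary value problems, {\it SIAM J. Math. Anal.} {\bf 48} (2016), 2076--2118; arXiv:1502.00217.

\bibitem{Lq}
J. Lenells, Nonlinear Fourier transforms and the mKdV equation in the quarter plane, {\it Stud. Appl. Math.} {\bf 136} (2016), 3--63.

\bibitem{Llow}
J. Lenells, The nonlinear steepest descent method for Riemann-Hilbert problems of low regularity, arXiv:1501.05329.

\bibitem{LC}
J. Lenells, Matrix Riemann-Hilbert problems with jumps across Carleson contours, {\it Monatsh. Math.} {\bf 186} (2018), 111--152.

\bibitem{MM}
K. T.-R. McLaughlin and P. D. Miller, The $\dbar$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, {\it Int. Math. Res. Pap.} (2006), Art. ID 48673.

\bibitem{V}
G. G. Varzugin, Asymptotics of oscillatory Riemann-Hilbert problems, {\it J. Math. Phys.} {\bf 37} (1996), 5869--5892.

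\bibitem{WM}
F. Wang and W.-X. Ma, A $\dbar$-steepest descent method for oscillatory Riemann-Hilbert problems, arXiv:2011.14205.

\bibitem{WW}
E. T. Whittaker and G. N. Watson, {\it A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{ZS}
V. E. Zakharov and A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, {\it Funct. Anal. Appl.} {\bf 13} (1979), 166--174.

\end{thebibliography}

\end{document}
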